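# Virtual element methods with equilibrated fluxes on arbitrary polygonal meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove all mesh regularity assumptions from the stability analysis and the hypercircle error analysis of the two dimensional virtual element method (VEM). For the primal and the mixed VEM, we construct stabilizations with absolute stability constants: the same constants work for every degree $p$ and every simple polygon, whatever its shape and number of edges. The stabilizations can be evaluated exactly, with a number of operations bounded by a polynomial in $p$ and the number of vertices. The main tool is an explicit left inverse of the gradient, bounded uniformly over all simple polygons. As a consequence, on every polygonal mesh, both methods are quasi-optimal and the hypercircle error estimator is reliable and locally efficient, up to data oscillation and with absolute constants. A constant free upper bound is also available. Finally, we construct an equilibrated flux without solving any mixed problem, and identify the length scale on which the residual can be localized.

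## 1 Introduction

The virtual element method [4] can be written down on any mesh of polygons. This makes it attractive for adaptivity, since elements can be cut in any direction, merged, or given additional nodes. Its theory covers far fewer meshes. A main obstacle is the stabilization, a computable form that has to be equivalent to the energy of functions not known in closed form.

The standard choice fails already on the rectangle $(0,1)\times(0,\varepsilon)$. The function $(2x_1-1)(2x_2/\varepsilon-1)$ has energy $\frac43(\varepsilon+\varepsilon^{-1})$, whereas the sum of the squares of its vertex values is $4$.

Stability bounds were first proven in [9, 13, 18], on elements that are uniformly star-shaped or have a regular subtriangulation. Small edges are allowed in [9, 13]; see also the survey [27]. On anisotropic elements, the bounds in [3] degenerate with the aspect ratio. A priori estimates under weaker geometric conditions are given in [16, 24], and a uniformly stable form for certain thin quadrilaterals is designed in [6]. The degree is a second source of degeneracy. On regular elements, the ratio of the stability constants is bounded by a multiple of $p^7$ in [7] for the primal VEM, and in [20] for the mixed VEM on convex elements.

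These constants enter the a posteriori analysis. Dassi, Gedicke, and Mascotto [20] combined the VEM with the hypercircle method of Prager and Synge [28], aiming at the robustness that equilibrated fluxes have for finite elements [12, 23]. The Prager–Synge identity holds on any mesh, but their bounds contain the stability constants. They also found that a direct localization of the flux reconstruction is not efficient. Efficient local reconstructions were later obtained on regular meshes in [21, 17]. The bounds in [17] are independent of the stabilization and, under a further mesh condition, of $p$. Stabilization-free residual bounds on triangular meshes with hanging nodes are proven in [5].

To our knowledge, no stabilization has been shown to be uniformly stable on all polygons, even for $p=1$. We construct one that is also uniform in $p$.

The paper is organized as follows. Section 2 recalls the two methods. In Section 3, which contains the main results, we show that

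- the primal and mixed VEM admit stabilizations with absolute stability constants on all simple polygons and for all degrees (Theorem 3.6);
- these stabilizations can be evaluated in closed form, with a bound on the cost that does not depend on the shape of the element (Proposition 3.8).

In Section 4, we deduce that the error estimator of [20] is reliable and efficient on every mesh, and we recover a constant free upper bound. In Section 5, we dispense with the mixed problem and provide

- an explicit equilibrated flux that is efficient for the primal error alone, on every mesh of a simple polygon;
- a localized error estimator, with the exact price of the localization.

Section 6 discusses the limits of the results.

Several ideas come from elsewhere. Hardy's inequality holds with an absolute constant on simply connected planar domains [2], and Lemma 3.2 is a constructive variant of the pointwise Hardy inequalities of [25, 26]. Averages of path integrals underlie the Bogovskiĭ and regularized Poincaré operators [1, 19, 22]. Proposition 3.5 rests on Calderón's reproducing formula. Dual norms were used to stabilize the nonconforming VEM in [10], and conforming liftings are discussed in [8]. For harmonic functions only, a shape independent equivalent of the energy also follows from Douglas' formula and the quasiconformal boundary map used by Bishop [11]. We do not use that map.

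**Notation.** We write $(\cdot,\cdot)_D$ and $\|\cdot\|_{0,D}$ for the $L^2(D)$ product and norm, $|v|_{1,D}:=\|\nabla v\|_{0,D}$, and
$$\|R\|_{-1,D}:=\sup_{0\ne v\in H^1_0(D)}\frac{\langle R,v\rangle}{|v|_{1,D}}.$$
The space $\mathbb P_\ell$ consists of the polynomials of degree at most $\ell$, with $\mathbb P_{-1}=\{0\}$. We set
$$\operatorname{rot}\tau:=\partial_1\tau_2-\partial_2\tau_1,\qquad \operatorname{curl}v:=(\partial_2v,-\partial_1v),\qquad \tau^\perp:=(-\tau_2,\tau_1),$$
so that $(\operatorname{curl}v)^\perp=\nabla v$.

Let $Q(z,t):=\{y:|y-z|_\infty<t\}$. The maximal function $M\tau(z)$ is the supremum over $t>0$ of the mean of $|\tau|$ on $Q(z,t)$. By the Hardy–Littlewood theorem, $M$ is bounded on $L^2(\mathbb R^2)$.

Throughout, $a\lesssim b$ means $a\le Cb$ with an **absolute** constant $C$, and $a\approx b$ means $a\lesssim b\lesssim a$.

**The model problem.** Let $\Omega\subset\mathbb R^2$ be a bounded polygonal domain and $f\in L^2(\Omega)$.

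*The primal formulation.* Find $\widetilde u\in H^1_0(\Omega)$ such that
$$(\nabla\widetilde u,\nabla v)_\Omega=(f,v)_\Omega\qquad\forall v\in H_0^1(\Omega).$$

*The mixed formulation.* Find $(\sigma,u)\in H(\operatorname{div},\Omega)\times L^2(\Omega)$ such that $\operatorname{div}\sigma=f$ and
$$(\sigma,\tau)_\Omega=(u,\operatorname{div}\tau)_\Omega\qquad\forall\tau\in H(\operatorname{div},\Omega).$$

We have $u=\widetilde u$ and $\sigma=-\nabla\widetilde u$. As in [20], a tilde marks objects related to the primal formulation.

## 2 Virtual element discretization

We recall the spaces and methods of [4, 14], in the form used in [20].

### 2.1 Polygonal meshes

A *simple polygon* is the bounded open set enclosed by a closed polygonal line without self-intersections. Consecutive edges may be collinear.

A mesh $\mathcal T_n$ is a finite partition of $\Omega$ into simple polygons, such that each edge lies on $\partial\Omega$ or is shared by two elements. Hanging nodes count as vertices. **No other assumption is made on the mesh.**

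We denote the number of vertices of $K$ by $N_K$ and the broken $H^1$ seminorm by $|\cdot|_{1,\mathcal T_n}$. We fix a degree $p\ge1$.

### 2.2 Virtual elements for the primal formulation

**Spaces and projector.** For $K\in\mathcal T_n$, let
$$\widetilde V_n(K):=\{v\in H^1(K):\ v|_{\partial K}\in C^0(\partial K),\ \ v|_e\in\mathbb P_p(e)\text{ for all edges }e,\ \ \Delta v\in\mathbb P_{p-2}\}.$$
The degrees of freedom of $v$ are equivalent to its trace and its moments against $\mathbb P_{p-2}$. They determine the projection $\Pi^\nabla v\in\mathbb P_p$, defined by
$$(\nabla(v-\Pi^\nabla v),\nabla q)_K=0\quad\forall q\in\mathbb P_p,\qquad \int_{\partial K}(v-\Pi^\nabla v)=0.$$
The global space $\widetilde V_n$ consists of the functions in $H^1_0(\Omega)$ whose restrictions lie in the local spaces.

**The method.** Given a symmetric bilinear form $\widetilde S^K$, set
$$\widetilde a_n^K(v,w):=(\nabla\Pi^\nabla v,\nabla\Pi^\nabla w)_K+\widetilde S^K(v-\Pi^\nabla v,w-\Pi^\nabla w).$$
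We seek $\widetilde u_n\in\widetilde V_n$ such that
$$\sum_K\widetilde a_n^K(\widetilde u_n,v_n)=\langle f,v_n\rangle_n\qquad\forall v_n\in\widetilde V_n.\tag{2.1}$$
Here, $\langle f,\cdot\rangle_n$ is any computable linear approximation of the load. Its error is
$$\widetilde{\operatorname{osc}}:=\sup\{(f,v_n)_\Omega-\langle f,v_n\rangle_n:\ v_n\in\widetilde V_n,\ |v_n|_{1,\Omega}\le1\}.$$
Let $f_\ell$ be the elementwise $L^2$ projection of $f$ onto $\mathbb P_\ell$. For $p\ge2$, the usual choice $\langle f,v_n\rangle_n=(f_{p-2},v_n)_\Omega$ gives $\widetilde{\operatorname{osc}}\le\|f-f_{p-2}\|_{-1,\Omega}$.

### 2.3 Virtual elements for the mixed formulation

**Spaces and projector.** Let
$$\Sigma_n(K):=\{\tau\in [L^2(K)]^2:\ \operatorname{div}\tau\in\mathbb P_{p-1},\ \ \operatorname{rot}\tau\in\mathbb P_{p-1},\ \ \mathbf n\cdot\tau|_e\in\mathbb P_p(e)\text{ for all edges }e\}.$$
The degrees of freedom of $\tau$ in [20] are equivalent to $\mathbf n\cdot\tau$, $\operatorname{div}\tau$, and $\operatorname{rot}\tau$. These data are subject only to the constraint $\int_K\operatorname{div}\tau=\int_{\partial K}\mathbf n\cdot\tau$. They determine the $L^2$ projection $\Pi^0\tau$ onto $\nabla\mathbb P_{p+1}$.

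The global space $\Sigma_n$ consists of the fields in $H(\operatorname{div},\Omega)$ whose restrictions lie in the local spaces. The space $V_n$ consists of the piecewise polynomials of degree $p-1$.

**The method.** Given a symmetric bilinear form $S^K$, set
$$a_n^K(\tau,\tau'):=(\Pi^0\tau,\Pi^0\tau')_K+S^K(\tau-\Pi^0\tau,\tau'-\Pi^0\tau').$$
We seek $(\sigma_n,u_n)\in\Sigma_n\times V_n$ such that
$$\sum_Ka_n^K(\sigma_n,\tau_n)=(u_n,\operatorname{div}\tau_n)_\Omega\quad\forall\tau_n\in\Sigma_n,\qquad\operatorname{div}\sigma_n=f_{p-1}.\tag{2.2}$$
We set $\operatorname{osc}:=\|f-f_{p-1}\|_{-1,\Omega}$.

## 3 Explicit stabilizations on arbitrary polygons

In Sections 3.1 and 3.2, we construct explicit liftings of the boundary data. Section 3.3 provides the negative norm needed for the bulk data. We combine them in Section 3.4, discuss their evaluation in Section 3.5, and prove quasi-optimality in Section 3.6.

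Fix a simple polygon $K$. Rotate the axes so that no two vertices share an abscissa or an ordinate. This excludes finitely many directions, and the choice may vary between elements. For $z\in K$, set
$$d(z):=\min_{x\in\partial K}|z-x|_\infty,\qquad\delta(z):=d(z)/2.$$
The function $d$ is $1$-Lipschitz for the maximum norm, and $Q(z,d(z))\subset K$. Functions on $K$ are extended by zero when needed.

### 3.1 Paths to the boundary

We join each $z\in K$ to a point $x(z)\in\partial K$ by a path $\gamma_z$. Ties are broken by a fixed ordering.

- **(P1)** If a corner $z+d(z)c$, with $c\in\{-1,1\}^2$, lies on $\partial K$, then $\gamma_z$ is the segment from $z$ to that corner.
- **(P2)** Otherwise, pick a vertex $\nu$ of $K$ with $|z-\nu|_\infty=d(z)$. The path $\gamma_z$ starts at $z$ and follows $\partial Q(\nu,d(z))$ counterclockwise until it first meets $\partial K$.

In case (P2), the path goes around the nearest point instead of ending there. This matters because the energy does not control point values.

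**Lemma 3.1.** *The paths are well defined. Moreover, $O(N_K^2)$ lines cut $K$ into open convex cells, on each of which $d(z)$ and the end points of the at most five segments of $\gamma_z$ are affine functions of $z$.*

*Proof.* No edge is parallel to an axis. If an interior point of an edge were interior to a side of $Q(z,d(z))$, the edge would enter this square, which is impossible. Hence each nearest boundary point is a corner of the square or a vertex of $K$. Thus $\nu$ exists in case (P2).

The square $Q(z,d(z))\subset K$ has points outside the closure of $Q(\nu,d(z))$. So does $\partial K$, because $K$ lies in the convex hull of its boundary. Since $\partial K$ is connected and contains $\nu$, it meets $\partial Q(\nu,d(z))$.

For the second claim, consider the $O(N_K)$ affine functions of $z$ given by $\pm(z_i-\nu_i)$ and by the parameters $s$ at which $z+sc$ meets the line of an edge not parallel to $c$. Draw the lines on which two distinct such functions agree, the lines of the edges, and the two diagonal lines through each vertex. On each resulting cell, $d$ is one of these functions. The case, the choice of $c$ or $\nu$, and the side of $Q(\nu,d(z))$ containing $z$ are constant there.

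For each $\nu$, there are $O(N_K)$ radii $t$ at which $\partial Q(\nu,t)$ contains a vertex or one of its corners crosses the line of an edge. Add the lines of the sides of these squares. Between consecutive radii, the points of $\partial Q(\nu,t)\cap\partial K$ depend affinely on $t$ and keep their cyclic order. The claim follows. ∎

The next lemma states that the paths do not concentrate. It is the only geometric estimate in the paper.

**Lemma 3.2.** *For every bounded Borel field $\tau$ on $K$ and every $z\in K$,*
$$\int_{Q(z,\delta(z))}\int_{\gamma_y}|\tau|\,ds\,dy\le73\,d(z)\int_{Q(z,4d(z))\cap K}|\tau|\ \lesssim\ d(z)^3M\tau(z).\tag{3.1}$$

*Proof.* Write $d_0:=d(z)$ and $B:=Q(z,d_0/2)$. For $y\in B$, we have $d_0/2<d(y)<3d_0/2$. All points of $\gamma_y$ are within distance $2d(y)$ of $y$, so $\gamma_y\subset Q(z,4d_0)$. Let $\psi$ equal $|\tau|$ on $Q(z,4d_0)\cap K$ and zero elsewhere.

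The points $y$ of type (P1) contribute at most
$$\sum_c\sqrt2\int_0^{3d_0/2}\int_B\psi(y+sc)\,dy\,ds\le6\sqrt2\,d_0\int\psi .$$

Let $B_\nu$ be the set of points of $B$ of type (P2) with vertex $\nu$. Let $\ell_\nu(t)$ be the length of $B_\nu\cap\partial Q(\nu,t)$, which vanishes for $t\le d_0/2$. Integrating over concentric squares, we see that $B_\nu$ contributes at most
$$\int_0^\infty\ell_\nu(t)\int_{\partial Q(\nu,t)}\psi\,ds\,dt\le\Big(\sup_t\ell_\nu(t)\Big)\int\psi .$$

It remains to sum over the vertices. Define
$$W_\nu:=\{y\in Q(z,2d_0):\ \nu\text{ is a nearest point of }\partial K\text{ to }y\text{ in the maximum norm}\}.$$
If $y\in B_\nu$, the triangle inequality shows that the segment $[\nu,y]$ lies in $W_\nu$. The segments joining $\nu$ to $B_\nu\cap\partial Q(\nu,t)$ cover an area $t\,\ell_\nu(t)/2$. Hence $\sup_t\ell_\nu(t)\le4|W_\nu|/d_0$.

Two distinct vertices $\nu,\nu'$ have no common coordinate. Therefore, the set $\{y:|y-\nu|_\infty=|y-\nu'|_\infty\}$ lies in finitely many lines, and the $W_\nu$ are disjoint up to null sets. Thus
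$$\sum_\nu\sup_t\ell_\nu(t)\le\frac4{d_0}\,|Q(z,2d_0)|=64\,d_0 .$$
We conclude using $64+6\sqrt2\le73$. ∎

### 3.2 A left inverse of the gradient

Define the kernels
$$\varphi(y):=\tfrac9{16}(1-y_1^2)_+(1-y_2^2)_+,\qquad k(y):=y\,\varphi(y),\qquad\varphi_t(y):=t^{-2}\varphi(y/t).$$
The function $\varphi$ is even and has integral one. Both $\varphi$ and the components of $k$ are products of continuous, compactly supported, piecewise polynomial functions of one variable. Also, $k$ has integral zero. Their Fourier transforms therefore satisfy
$$|\widehat\varphi(\xi)|\lesssim(1+|\xi|)^{-2},\qquad|\nabla\widehat\varphi(\xi)|=|\widehat k(\xi)|\lesssim\min(|\xi|,|\xi|^{-2}).\tag{3.2}$$

For $\tau\in[C^\infty(\overline K)]^2$, set $I\tau(y):=-\int_{\gamma_y}\tau\cdot dx$ and
$$\mathsf P\tau(z):=\int\varphi(y)\Big[I\tau(z+\delta(z)y)-\int_0^{\delta(z)}\tau(z+sy)\cdot y\,ds\Big]dy.\tag{3.3}$$
This is an average of line integrals of $\tau$ along paths from $\partial K$ to $z$. For $g\in C^0(\partial K)$, set
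$$\mathsf Eg(z):=\int\varphi(y)\,g\big(x(z+\delta(z)y)\big)\,dy.\tag{3.4}$$

**Theorem 3.3.** *The operator $\mathsf P$ extends to a linear operator from $[L^2(K)]^2$ to $H^1_0(K)$ with*
$$|\mathsf P\tau|_{1,K}+\|d^{-1}\mathsf P\tau\|_{0,K}\lesssim\|\tau\|_{0,K}.\tag{3.5}$$
*If $v\in H^1(K)$ has a Lipschitz trace $g$, then*
$$v-\mathsf P\nabla v=\mathsf Eg.\tag{3.6}$$
*In particular, $\mathsf P\nabla v=v$ for all $v\in H^1_0(K)$.*

*Proof.* Let $\tau$ be smooth. For $z\in K$ and $0<t<d(z)$, put
$$A(z,t):=(\varphi_t*I\tau)(z),\qquad F(z,t):=\int_0^t\int k(y)\cdot\tau(z+sy)\,dy\,ds .$$
Both functions are of class $C^1$; for $A$, this holds because $\varphi$ is Lipschitz and $I\tau$ is bounded. Hence $\mathsf P\tau(z)=(A-F)(z,\delta(z))$ is locally Lipschitz, and the chain rule applies almost everywhere.

*Step 1: pointwise bounds.* The function $|\varphi_t|+t|\nabla\varphi_t|+t|\partial_t\varphi_t|$ is bounded by $Ct^{-2}$ and vanishes outside $\overline{Q(0,t)}$. At $t=\delta(z)$, Lemma 3.2 gives
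$$t^{-1}|A|+|\nabla_zA|+|\partial_tA|\lesssim M\tau(z).$$
The definition of $F$ gives $t^{-1}|F|+|\partial_tF|\lesssim M\tau(z)$.

*Step 2: the term $\nabla_zF$.* For $j\in\mathbb Z$, let $K_j:=\{z\in K:2^j\le\delta(z)<2^{j+1}\}$. Since $k$ is Lipschitz, the gradient in $z$ of the inner integral in $F$ is bounded by $Cs^{-1}M\tau(z)$. Hence
$$|\nabla_zF(z,\delta(z))-\nabla_zF(z,2^j)|\lesssim M\tau(z)\qquad\forall z\in K_j.$$

Let $\tau_j$ equal $\tau$ on $\{z\in K: 2^{j-1}<d(z)<2^{j+3}\}$ and zero elsewhere. Define $F_j$ on $\mathbb R^2$ as $F(\cdot,2^j)$, with $\tau_j$ in place of $\tau$. Then $F_j=F(\cdot,2^j)$ in a neighbourhood of $K_j$. By (3.2),
$$|\xi|\,|\widehat F_j(\xi)|\le|\widehat\tau_j(\xi)|\int_0^\infty|\xi|\,|\widehat k(s\xi)|\,ds\lesssim|\widehat\tau_j(\xi)|.$$
Plancherel's theorem yields
$$\sum_j\|\nabla_zF(\cdot,2^j)\|_{0,K_j}^2\lesssim\sum_j\|\tau_j\|^2_{0,K}\le4\|\tau\|_{0,K}^2.$$
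Steps 1 and 2, the bound $|\nabla\delta|\le\frac12$, and the boundedness of $M$ prove (3.5) for smooth $\tau$.

*Step 3: boundary values.* Let $w:=\mathsf P\tau$ and $\chi_\varepsilon:=\min(1,(d/\varepsilon-1)_+)$. The function $\chi_\varepsilon w$ has compact support in $K$, and
$$|w-\chi_\varepsilon w|_{1,K}\le\big\||\nabla w|+2|w|/d\big\|_{0,\{d<2\varepsilon\}}\to0\qquad\text{as }\varepsilon\to0.$$
Thus $w\in H^1_0(K)$, and $\mathsf P$ extends by density.

*Step 4: the identity.* Let $v$ be smooth and $z':=z+\delta(z)y$. For $\tau=\nabla v$, the bracket in (3.3) equals
$$[v(z')-v(x(z'))]-[v(z')-v(z)]=v(z)-v(x(z')).$$
This proves (3.6) for smooth $v$. By density, $\mathsf P\nabla v=v$ on $H^1_0(K)$. Consequently, $v-\mathsf P\nabla v$ depends only on the trace of $v$.

If this trace is Lipschitz, we may replace $v$ by a Lipschitz extension of it to $\mathbb R^2$. The mollifications of this extension converge uniformly and in $H^1(K)$, so (3.6) passes to the limit. ∎

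Theorem 3.3 contains Hardy's inequality
$$\|v/d\|_{0,K}\lesssim|v|_{1,K}\qquad\forall v\in H^1_0(K).\tag{3.7}$$
It also provides two liftings. We write $\mathsf Ev:=\mathsf E(v|_{\partial K})$ and define
$$\mathsf L\tau:=\tau-\operatorname{curl}\mathsf P(\tau^\perp).$$

**Lemma 3.4.** *Let $v\in\widetilde V_n(K)$ and $\tau\in\Sigma_n(K)$.*

1. *We have $v-\mathsf Ev\in H_0^1(K)$ and $|\mathsf Ev|_{1,K}\lesssim|v|_{1,K}$.*
2. *The field $\mathsf L\tau$ has the same divergence and normal trace as $\tau$, is determined by them, and satisfies $\|\mathsf L\tau\|_{0,K}\lesssim\|\tau\|_{0,K}$.*

*Proof.* By Theorem 3.3, we only need to show that $\mathsf L\tau$ is determined by the stated data. Choose $q\in[\mathbb P_p]^2$ with $\operatorname{div}q=\operatorname{div}\tau$. Since $K$ is simply connected, $\tau-q=\operatorname{curl}\chi$ for some $\chi\in H^1(K)$.

The trace $g$ of $\chi$ has tangential derivative $\mathbf n\cdot(\tau-q)$. It is thus a continuous piecewise polynomial of degree $p+1$, known up to a constant. By (3.6),
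$$\mathsf L\tau=q-\operatorname{curl}\mathsf P(q^\perp)+\operatorname{curl}\mathsf Eg.\tag{3.8}$$
The constant is irrelevant, because $\mathsf E1=1$. ∎

### 3.3 A computable negative norm

For use in Section 5, we allow for a second length scale. Let $H:\mathbb R^2\to(0,\infty)$ be $1$-Lipschitz for the maximum norm, and set $\rho:=\min(d,H)$ in $K$. A large constant $H$ gives $\rho=d$. The extension of $\rho$ by zero is $1$-Lipschitz.

For $w\in H^1_0(K)$ and $R\in H^{-1}(K)$, define
$$\|w\|_\rho^2:=|w|_{1,K}^2+\|w/\rho\|_{0,K}^2,\qquad r_t(z):=\langle R,\varphi_t(\cdot-z)\rangle,$$
$$\mathcal N_\rho(R)^2:=\int_K\int_0^{\rho(z)/2}r_t(z)^2\,t\,dt\,dz.\tag{3.9}$$

**Proposition 3.5.** *For all $R\in H^{-1}(K)$,*
$$\mathcal N_\rho(R)\approx\sup_{0\ne w\in H^1_0(K)}\frac{\langle R,w\rangle}{\|w\|_\rho}.\tag{3.10}$$
*In particular, $\mathcal N_d(R)\approx\|R\|_{-1,K}$.*

*Proof.* The last claim follows from (3.10) and (3.7).

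*Upper bound on $\mathcal N_\rho(R)$.* By (3.2), $\int_0^\infty|\xi|^2|\widehat\varphi(t\xi)|^2\,t\,dt\lesssim1$. Hence, for all $\tau\in[L^2(\mathbb R^2)]^2$,
$$\int_{\mathbb R^2}\int_0^\infty(\tau,\nabla\varphi_t(\cdot-z))_{\mathbb R^2}^2\ t\,dt\,dz\lesssim\|\tau\|^2_{0,\mathbb R^2}.\tag{3.11}$$
The Riesz theorem gives $\langle R,w\rangle=(\tau,\nabla w)_K+(b,w/\rho)_K$, where $\|\tau\|_{0,K}^2+\|b\|_{0,K}^2$ is the square of the supremum in (3.10).

The contribution of $\tau$ to $\mathcal N_\rho(R)$ is bounded by (3.11). For $t<\rho(z)/2$, we have $\rho\ge\rho(z)/2$ on $Q(z,t)$. Thus $b$ contributes at most $C\,Mb(z)/\rho(z)$ to $|r_t(z)|$, and at most $C\|b\|_{0,K}$ to $\mathcal N_\rho(R)$.

*Lower bound on $\mathcal N_\rho(R)$.* Given $w\in H_0^1(K)$, set $w_j:=(1-|\log_2\rho-j|)_+\,w$ for $j\in\mathbb Z$. The function $w_j$ is supported in $\{2^{j-1}\le\rho\le2^{j+1}\}$. We have $w=\sum_jw_j$ in $H^1_0(K)$ and
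$$\sum_j\big(|w_j|^2_{1,K}+4^{-j}\|w_j\|_{0,K}^2\big)\lesssim\|w\|_\rho^2.\tag{3.12}$$
Define
$$T_j:=2^{j-3},\qquad U_j:=\{2^{j-2}<\rho<2^{j+2}\},\qquad m_j^2:=\int_{U_j}\int_0^{T_j}r_t^2\,t\,dt\,dz.$$
Since $T_j<\rho/2$ on $U_j$, we have $\sum_jm_j^2\le4\,\mathcal N_\rho(R)^2$. For $t\le T_j$, the functions $\varphi_t*w_j$ and $\partial_t\varphi_t*w_j$ are supported in $U_j$.

Write $R$ as the divergence of an $L^2$ field and extend this field by zero. Then $R\in H^{-1}(\mathbb R^2)$ and $r_t=\varphi_t*R$. By Plancherel's theorem, the function $h(t):=(r_t,\varphi_t*w_j)_{\mathbb R^2}$ satisfies
$$h(0^+)=\langle R,w_j\rangle,\qquad h'(t)=2\,(r_t,\partial_t\varphi_t*w_j)_{\mathbb R^2}.$$
The Fourier transform of $\partial_t\varphi_t$ is $\xi\cdot\nabla\widehat\varphi(t\xi)$, and (3.2) gives $\int_0^\infty|\nabla\widehat\varphi(t\xi)|^2\,dt/t\lesssim1$. Therefore
$$\int_0^{T_j}|h'(t)|\,dt\le2m_j\Big(\int_0^\infty\|\partial_t\varphi_t*w_j\|_{0,\mathbb R^2}^2\frac{dt}t\Big)^{1/2}\lesssim m_j|w_j|_{1,K}.$$
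There is some $T\in(T_j/2,T_j)$ with $\|r_T\|_{0,U_j}\lesssim2^{-j}m_j$. For this $T$, we have $|h(T)|\lesssim2^{-j}m_j\|w_j\|_{0,K}$. Altogether,
$$|\langle R,w_j\rangle|\lesssim m_j\big(|w_j|_{1,K}+2^{-j}\|w_j\|_{0,K}\big).$$
Summing over $j$, and using the Cauchy–Schwarz inequality and (3.12), we obtain $\langle R,w\rangle\lesssim\mathcal N_\rho(R)\|w\|_\rho$. ∎

### 3.4 The stabilizations

The restriction of $\mathcal N_d$ to $\mathbb P_{p-2}$ is a Hilbert norm. For $w\in L^2(K)$, define the dual seminorm
$$\mathcal N^*(w):=\max_{0\ne q\in\mathbb P_{p-2}}\frac{(q,w)_K}{\mathcal N_d(q)},$$
with $\mathcal N^*:=0$ if $p=1$. Given a basis of $\mathbb P_{p-2}$, we have $\mathcal N^*(w)^2=\mathbf m^T\mathbf G^{-1}\mathbf m$, where $\mathbf m$ contains the moments of $w$ and $\mathbf G$ is the Gram matrix of $\mathcal N_d$.

We define the two stabilizations through their quadratic forms:
$$\widetilde S^K(v,v):=|\mathsf Ev|_{1,K}^2+\mathcal N^*(v-\mathsf Ev)^2,\tag{3.13}$$
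$$S^K(\tau,\tau):=\|\mathsf L\tau\|_{0,K}^2+\mathcal N_d(\operatorname{rot}\tau)^2.\tag{3.14}$$
The first involves only the trace and the moments of $v$. The second involves only $\mathbf n\cdot\tau$, $\operatorname{div}\tau$, and $\operatorname{rot}\tau$. The following is our main result.

**Theorem 3.6.** *There are absolute constants $0<\alpha_*\le\alpha^*$ such that, for every simple polygon $K$ and every $p\ge1$,*
$$\alpha_*|v|_{1,K}^2\le\widetilde S^K(v,v)\le\alpha^*|v|_{1,K}^2\qquad\forall v\in\widetilde V_n(K),\tag{3.15}$$
$$\alpha_*\|\tau\|_{0,K}^2\le S^K(\tau,\tau)\le\alpha^*\|\tau\|_{0,K}^2\qquad\forall\tau\in\Sigma_n(K).\tag{3.16}$$

*Proof.* We begin with (3.15). Since $v-\mathsf Ev\in H^1_0(K)$, Proposition 3.5 gives $\mathcal N^*(v-\mathsf Ev)\lesssim|v-\mathsf Ev|_{1,K}$. The upper bound then follows from Lemma 3.4.

For the lower bound, we integrate by parts and use $\Delta v\in\mathbb P_{p-2}$:
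$$|v|_{1,K}^2=(\nabla v,\nabla\mathsf Ev)_K-(\Delta v,v-\mathsf Ev)_K\le|v|_{1,K}|\mathsf Ev|_{1,K}+\mathcal N_d(\Delta v)\,\mathcal N^*(v-\mathsf Ev).$$
We conclude with $\mathcal N_d(\Delta v)\lesssim\|\Delta v\|_{-1,K}\le|v|_{1,K}$.

The upper bound in (3.16) follows from Lemma 3.4 and $\mathcal N_d(\operatorname{rot}\tau)\lesssim\|\operatorname{rot}\tau\|_{-1,K}\le\|\tau\|_{0,K}$.

For the lower bound, write $\tau=\mathsf L\tau+\operatorname{curl}\psi$ with $\psi:=\mathsf P(\tau^\perp)\in H^1_0(K)$. Then
$$\|\tau\|_{0,K}^2=(\tau,\mathsf L\tau)_K+(\operatorname{rot}\tau,\psi)_K\lesssim\|\tau\|_{0,K}\|\mathsf L\tau\|_{0,K}+\mathcal N_d(\operatorname{rot}\tau)\,|\psi|_{1,K},$$
and $|\psi|_{1,K}\lesssim\|\tau\|_{0,K}$ by (3.5). ∎

On convex elements, the primal result holds in any dimension.

**Corollary 3.7.** *Let $K\subset\mathbb R^m$ be a convex polytope with triangulated boundary. Consider the functions $v\in H^1(K)$ with $\Delta v\in\mathbb P_{p-2}$ and continuous, piecewise $\mathbb P_p$ trace. On this space, the $m$ dimensional version of (3.13) satisfies (3.15), with constants depending only on $m$.*

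*Proof.* If all corners of the cube $Q(z,d(z))$ were in $K$, its closure would lie in $K$ by convexity. This contradicts the definition of $d$. Hence (P1) always applies, and only the first part of the proof of Lemma 3.2 is needed. The proofs of Theorem 3.3, Proposition 3.5, and (3.15) do not otherwise use the dimension. ∎

**Remark 1** (anisotropic diffusion). Let $\kappa$ be a constant symmetric positive definite matrix. The map $x\mapsto\kappa^{-1/2}x$ sends $K$ to another simple polygon. Theorem 3.6 therefore gives stabilizations for $(\kappa\nabla\cdot,\nabla\cdot)_K$ and $(\kappa^{-1}\cdot,\cdot)_K$ with the same constants. In the local spaces, $\Delta$ and $\operatorname{rot}$ are replaced by $\operatorname{div}\kappa\nabla$ and $\operatorname{rot}\kappa^{-1}$.

**Remark 2** (nonconforming VEM). The local nonconforming space consists of the $v\in H^1(K)$ with $\Delta v\in\mathbb P_{p-2}$ and $\partial_{\mathbf n}v|_e\in\mathbb P_{p-1}(e)$. For $w$ in this space, $\nabla w$ belongs to $\Sigma_n(K)$ and is orthogonal to $\operatorname{curl}H^1_0(K)$. Thus $|w|_{1,K}\le\|\mathsf L\nabla w\|_{0,K}\lesssim|w|_{1,K}$, and
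$$|v|_{1,K}\approx\max_{\nabla w\ne0}\frac{(v,\partial_{\mathbf n}w)_{\partial K}-(v,\Delta w)_K}{\|\mathsf L\nabla w\|_{0,K}}.$$
If $w$ is parametrized by $(\Delta w,\partial_{\mathbf n}w)$, the right-hand side is computable from the edge and bulk moments of $v$. Its square is a stabilization with absolute constants.

### 3.5 Evaluation in closed form

We count arithmetic operations, comparisons, square roots, and logarithms of real numbers. The input consists of the vertices of $K$ and the polynomial data and moments described in Section 2.

**Proposition 3.8.** *There is an absolute constant $c$ such that the matrices of (3.13) and (3.14) can be computed exactly in at most $(N_Kp)^c$ operations. The same holds for the $L^2(K)$ product of any two fields among $\nabla\mathsf Ev$, $\mathsf L\tau$, and $q$, where $v\in\widetilde V_n(K)$, $\tau\in\Sigma_n(K)$, and $q\in[\mathbb P_p]^2$.*

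*Proof.* In fixed dimension, a polynomial $A$ is integrated over a convex polytope $D$ by triangulating $D$. The cost is polynomial in the degree of $A$ and the number of facets of $D$.

Let $\lambda$ be affine and nonconstant. Between consecutive values of $\lambda$ at the vertices of $D$, the function
$$s\mapsto\int_{D\cap\{\lambda<s\}}A\tag{3.17}$$
is a polynomial of degree at most $\deg A+\dim D$. It is therefore found by interpolation at polynomial cost.

If $R$ is a polynomial, then $r_t(z)$ is a polynomial in $(z,t)$. By Lemma 3.1, the Gram matrices of $\mathcal N_d$ are thus sums of integrals of polynomials over polynomially many cells.

For the other terms, we use (3.8). If $g$ is a piecewise polynomial and $q$ a polynomial field, then $g\circ x$ and $Iq$ are polynomials on each cell. The second part of (3.3) is a polynomial in $z$ and $\delta(z)$. On $Q(z,t)$, the kernel $\varphi_t(y-z)$ is $t^{-6}$ times a polynomial, and it vanishes on $\partial Q(z,t)$. Hence $\mathsf Eg$, the components of $\nabla\mathsf Eg$ and $\nabla\mathsf Pq$, and polynomials all have the form
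$$U(z)=\delta(z)^{-7}\int_{Q(z,\delta(z))}A(z,y)\,dy,$$
where $A$ is a polynomial of degree $O(p)$ on each product of two cells.

For two such functions, $\int_{\{\delta>\varepsilon\}}UU'$ is a sum over triples of cells. Each term is the integral of a polynomial times $\delta^{-14}$ over a polytope in $\mathbb R^6$. The function $\delta$ is affine and nonconstant on each cell. Applying (3.17) with $\lambda=\delta$, we obtain
$$\int_{\{\delta>\varepsilon\}}UU'=\int_\varepsilon^\infty J(s)\,s^{-14}\,ds,$$
where $J$ is a compactly supported piecewise polynomial, computed at polynomial cost.

Since $UU'\in L^1(K)$, the limit as $\varepsilon\to0$ exists. Hence the last integrand has no pole at $s=0$. On each interval, it has a primitive made of powers and a logarithm. ∎

From now on, both methods use the stabilizations (3.13) and (3.14).

### 3.6 Well-posedness and quasi-optimality of the two methods

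We measure the errors of the virtual solutions together with those of their computable projections:
$$\widetilde{\mathcal E}_K^2:=|\widetilde u-\widetilde u_n|_{1,K}^2+|\widetilde u-\Pi^\nabla\widetilde u_n|_{1,K}^2,\qquad\mathcal E_K^2:=\|\sigma-\sigma_n\|_{0,K}^2+\|\sigma-\Pi^0\sigma_n\|_{0,K}^2.$$
These are the four terms in the efficiency bound of [20]. We set $\widetilde{\mathcal E}^2:=\sum_K\widetilde{\mathcal E}_K^2$ and $\mathcal E^2:=\sum_K\mathcal E_K^2$.

**Theorem 3.9.** *On every mesh and for every $p$, methods (2.1) and (2.2) are well posed, and*
$$\widetilde{\mathcal E}\lesssim\min_{v_n\in\widetilde V_n}|\widetilde u-v_n|_{1,\Omega}+|\widetilde u-\Pi^\nabla\widetilde u|_{1,\mathcal T_n}+\widetilde{\operatorname{osc}},$$
$$\mathcal E\lesssim\min_{\tau_n\in\Sigma_n,\ \operatorname{div}\tau_n=f_{p-1}}\|\sigma-\tau_n\|_{0,\Omega}+\|\sigma-\Pi^0\sigma\|_{0,\Omega}.$$

*Proof.* Theorem 3.6 gives $\widetilde a_n^K(v,v)\approx|v|_{1,K}^2$ and $a_n^K(\tau,\tau)\approx\|\tau\|_{0,K}^2$. Thus (2.1) is well posed.

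For (2.2), it remains to show that $\operatorname{div}\Sigma_n=V_n$. Given $q\in V_n$, use the Newton potential to find $w\in[H^1(\Omega)]^2$ with $\operatorname{div}w=q$. On each element, prescribe divergence $q$, zero rot, and the edge means of $\mathbf n\cdot w$ as normal trace. These data are compatible and define a field in $\Sigma_n$.

The estimates follow by the usual argument [4, 14]. For $v_n\in\widetilde V_n$ and $w:=\widetilde u_n-v_n$, polynomial consistency gives
$$\sum_K\widetilde a_n^K(w,w)=\langle f,w\rangle_n-(f,w)_\Omega+\sum_K\Big[(\nabla(\widetilde u-\Pi^\nabla\widetilde u),\nabla w)_K-\widetilde a_n^K(v_n-\Pi^\nabla\widetilde u,w)\Big].$$
If $\operatorname{div}\tau_n=f_{p-1}$, then $\theta:=\sigma_n-\tau_n$ is divergence free. Hence $\sum_Ka_n^K(\sigma_n,\theta)=0=(\sigma,\theta)_\Omega$, and
$$\sum_Ka_n^K(\theta,\theta)=\sum_K\Big[(\sigma-\Pi^0\sigma,\theta)_K-a_n^K(\tau_n-\Pi^0\sigma,\theta)\Big].$$
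We conclude by the Cauchy–Schwarz and triangle inequalities, since both projectors are orthogonal. ∎

## 4 The hypercircle method on arbitrary meshes

We introduce the error estimators in Section 4.1, and prove their reliability and efficiency in Sections 4.2 and 4.3.

### 4.1 The equilibrated error estimators

Let $v\in H^1_0(\Omega)$ and $\tau\in H(\operatorname{div},\Omega)$ with $\operatorname{div}\tau=f_{p-1}$. Since $\nabla v+\tau=-\nabla(\widetilde u-v)-(\sigma-\tau)$, an integration by parts gives the Prager–Synge identity
$$\|\nabla v+\tau\|_{0,\Omega}^2=|\widetilde u-v|_{1,\Omega}^2+\|\sigma-\tau\|_{0,\Omega}^2-2(f-f_{p-1},\widetilde u-v)_\Omega .$$
The last term is at most $2\operatorname{osc}\,|\widetilde u-v|_{1,\Omega}$ in modulus. Factoring the difference of squares, we get
$$\Big|\big(|\widetilde u-v|_{1,\Omega}^2+\|\sigma-\tau\|_{0,\Omega}^2\big)^{1/2}-\|\nabla v+\tau\|_{0,\Omega}\Big|\le2\operatorname{osc}.\tag{4.1}$$

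**The error estimator.** Write
$$\widetilde S_K:=\widetilde S^K(\widetilde u_n-\Pi^\nabla\widetilde u_n,\widetilde u_n-\Pi^\nabla\widetilde u_n),\qquad S_K:=S^K(\sigma_n-\Pi^0\sigma_n,\sigma_n-\Pi^0\sigma_n).$$
The estimator of [20] is
$$\eta_{\mathrm{eq},K}^2:=\|\nabla\Pi^\nabla\widetilde u_n+\Pi^0\sigma_n\|_{0,K}^2+\widetilde S_K+S_K,\qquad\eta_{\mathrm{eq}}^2:=\sum_K\eta_{\mathrm{eq},K}^2 .$$

**A constant free variant.** On each element, define
$$u_n^\star:=\Pi^\nabla\widetilde u_n+\mathsf E(\widetilde u_n-\Pi^\nabla\widetilde u_n),\qquad\sigma_n^\star:=\Pi^0\sigma_n+\mathsf L(\sigma_n-\Pi^0\sigma_n).\tag{4.2}$$
By Lemma 3.4, $u_n^\star\in H^1_0(\Omega)$, $\sigma_n^\star\in H(\operatorname{div},\Omega)$, and $\operatorname{div}\sigma_n^\star=f_{p-1}$. By Proposition 3.8, we can evaluate exactly
$$\eta_\star:=\|\nabla u_n^\star+\sigma_n^\star\|_{0,\Omega}+\big(|u_n^\star-\Pi^\nabla\widetilde u_n|_{1,\mathcal T_n}^2+\|\sigma_n^\star-\Pi^0\sigma_n\|_{0,\Omega}^2\big)^{1/2}.$$

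### 4.2 Reliability

Theorem 3.6 gives
$$|\widetilde u_n-\Pi^\nabla\widetilde u_n|_{1,K}^2\approx\widetilde S_K,\qquad\|\sigma_n-\Pi^0\sigma_n\|_{0,K}^2\approx S_K.\tag{4.3}$$
Hence $\|\nabla\widetilde u_n+\sigma_n\|_{0,\Omega}\lesssim\eta_{\mathrm{eq}}$. Inequality (4.1) for the pair $(\widetilde u_n,\sigma_n)$ then bounds the errors of the virtual solutions, and (4.3) transfers the bound to their projections. For $\eta_\star$, we apply (4.1) to $(u_n^\star,\sigma_n^\star)$ and use the triangle inequality. This proves the next theorem.

**Theorem 4.1.** *On every mesh and for every $p$,*
$$\widetilde{\mathcal E}+\mathcal E\lesssim\eta_{\mathrm{eq}}+\operatorname{osc}$$
*and*
$$\big(|\widetilde u-\Pi^\nabla\widetilde u_n|_{1,\mathcal T_n}^2+\|\sigma-\Pi^0\sigma_n\|_{0,\Omega}^2\big)^{1/2}\le\eta_\star+2\operatorname{osc}.$$

### 4.3 Efficiency

Since $\nabla\widetilde u+\sigma=0$, we have $\|\nabla\Pi^\nabla\widetilde u_n+\Pi^0\sigma_n\|_{0,K}\le\widetilde{\mathcal E}_K+\mathcal E_K$. By (4.3) and the triangle inequality, $\widetilde S_K\lesssim\widetilde{\mathcal E}_K^2$ and $S_K\lesssim\mathcal E_K^2$. Moreover, (3.13), (3.14), and (4.2) give
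$$|u_n^\star-\Pi^\nabla\widetilde u_n|_{1,K}^2\le\widetilde S_K,\qquad\|\sigma_n^\star-\Pi^0\sigma_n\|_{0,K}^2\le S_K.\tag{4.4}$$
These bounds yield local efficiency.

**Theorem 4.2.** *On every mesh, for every $p$, and for every $K\in\mathcal T_n$,*
$$\|\nabla u_n^\star+\sigma_n^\star\|_{0,K}\le\sqrt3\,\eta_{\mathrm{eq},K}\lesssim\widetilde{\mathcal E}_K+\mathcal E_K .$$
*Moreover, $\eta_\star\le(1+\sqrt3)\,\eta_{\mathrm{eq}}\lesssim\widetilde{\mathcal E}+\mathcal E$.*

## 5 Flux reconstruction without a mixed problem

The estimators of Section 4 require the solution to (2.2) and measure the two errors together. We now estimate the primal error alone.

**Notation and assumptions.** In this section, $\Omega$ is a simple polygon. The mesh remains arbitrary. The objects $d$, $\rho$, $\mathsf P$, and $\mathcal N_\rho$ now refer to $\Omega$. Set $G:=\nabla\Pi^\nabla\widetilde u_n$ elementwise and define the residual
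$$\langle R,v\rangle:=(f,v)_\Omega-(G,\nabla v)_\Omega=(\nabla\widetilde u-G,\nabla v)_\Omega\qquad\forall v\in H^1_0(\Omega).$$
Projecting $G$ orthogonally onto $\nabla H^1_0(\Omega)$, as in [23], gives
$$\|\nabla\widetilde u-G\|_{0,\Omega}^2=\|R\|_{-1,\Omega}^2+\min_{v\in H^1_0(\Omega)}\|G-\nabla v\|_{0,\Omega}^2.\tag{5.1}$$
Choosing $v=\widetilde u_n$ and using (4.3), we deduce
$$\widetilde{\mathcal E}^2\approx\|R\|_{-1,\Omega}^2+\sum_K\widetilde S_K.\tag{5.2}$$

### 5.1 An explicit equilibrated flux

Define $\mathsf P^*R\in[L^2(\Omega)]^2$ by $(\mathsf P^*R,\tau)_\Omega=\langle R,\mathsf P\tau\rangle$ for all $\tau$, and set
$$\sigma^\sharp:=-G-\mathsf P^*R.$$
This applies the transpose of the integral operator (3.3). No linear system is solved.

**Theorem 5.1.** *On every mesh and for every $p$, we have $\operatorname{div}\sigma^\sharp=f$ and*
$$\|\nabla\widetilde u-G\|_{0,\Omega}^2\le\|\sigma^\sharp+G\|_{0,\Omega}^2+\|G-\nabla u_n^\star\|_{0,\Omega}^2\lesssim\widetilde{\mathcal E}^2.$$

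*Proof.* For $v\in H^1_0(\Omega)$, Theorem 3.3 gives $(\mathsf P^*R,\nabla v)_\Omega=\langle R,v\rangle$. Hence $(\sigma^\sharp,\nabla v)_\Omega=-(f,v)_\Omega$ and $\|R\|_{-1,\Omega}\le\|\mathsf P^*R\|_{0,\Omega}$. By (3.5), $\|\mathsf P^*R\|_{0,\Omega}\lesssim\|R\|_{-1,\Omega}$. The two bounds follow from (5.1), (4.4), and (5.2). ∎

### 5.2 A localized error estimator

The flux $\sigma^\sharp$ is not local, and we do not claim a closed form for its norm. Both points can be addressed using (3.9). With $\rho=\min(d,H)$ as in Section 3.3, define
$$\eta_{\rho,K}^2:=\int_K\int_0^{\rho(z)/2}\langle R,\varphi_t(\cdot-z)\rangle^2\,t\,dt\,dz+\widetilde S_K,\qquad\eta_\rho^2:=\sum_K\eta_{\rho,K}^2.$$
The indicator $\eta_{\rho,K}$ only uses data on the patch $\omega_K:=\bigcup_{z\in K}Q(z,\rho(z)/2)$. If $f$ is piecewise polynomial and $H$ is piecewise affine, it has a closed form, by the proof of Proposition 3.8 with $\lambda=t$.

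The price of the localization is the approximation constant
$$\Lambda_\rho:=\sup_{0\ne v\in H^1_0(\Omega)}\ \min_{v_n\in\widetilde V_n}\frac{\|v-v_n\|_\rho}{|v|_{1,\Omega}}.$$

**Theorem 5.2.** *On every mesh, for every $p$, and for every such $\rho$,*
$$\eta_{\rho,K}\lesssim\|\nabla\widetilde u-G\|_{0,\omega_K}+|\widetilde u-\widetilde u_n|_{1,K}\qquad\forall K\in\mathcal T_n,$$
$$\eta_\rho\lesssim\widetilde{\mathcal E}\lesssim(1+\Lambda_\rho)(\eta_\rho+\widetilde{\operatorname{osc}}).$$
*For $\rho=d$, we have $\eta_d\approx\widetilde{\mathcal E}$, without oscillation terms.*

*Proof.* The local and global efficiency bounds follow from (4.3) and from (3.11), applied to the restrictions of $\nabla\widetilde u-G$ to $\omega_K$ and to $\Omega$. The case $\rho=d$ follows from (5.2) and Proposition 3.5.

For the remaining bound, take $v\in H^1_0(\Omega)$ with $|v|_{1,\Omega}=1$, and $v_n\in\widetilde V_n$ with $\|v-v_n\|_\rho\le\Lambda_\rho$. Proposition 3.5 gives $\langle R,v-v_n\rangle\lesssim\Lambda_\rho\,\eta_\rho$. By (2.1) and Theorem 3.6,
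$$\langle R,v_n\rangle=(f,v_n)_\Omega-\langle f,v_n\rangle_n+\sum_K\widetilde S^K(\widetilde u_n-\Pi^\nabla\widetilde u_n,v_n-\Pi^\nabla v_n)\lesssim(\widetilde{\operatorname{osc}}+\eta_\rho)\,|v_n|_{1,\Omega}.$$
Since $|v_n|_{1,\Omega}\le1+\Lambda_\rho$, the claim follows from (5.2). ∎

**Remark 3.** The factor $\Lambda_\rho$ is sharp in the following sense. By the dual characterization of the distance to a subspace and (3.10),
$$\Lambda_\rho\approx\sup\Big\{\frac{\|R'\|_{-1,\Omega}}{\mathcal N_\rho(R')}:\ 0\ne R'\in H^{-1}(\Omega),\ R'=0\text{ on }\widetilde V_n\Big\}.$$
Thus, Galerkin residuals can be localized uniformly to the scale $\rho$ if and only if $\widetilde V_n$ satisfies a Clément-type estimate on that scale. On regular meshes, if $H\ge\operatorname{diam}K$ on each element, then (3.7) and the lowest order interpolation estimates of [15] bound $\Lambda_\rho$ independently of the mesh size and of $p$.

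## 6 Conclusion

We constructed stabilizations for the primal and mixed VEM that are equivalent to the energy, with absolute constants, on every simple polygon and for every degree. With them, quasi-optimality and the two-sided hypercircle bounds hold on all polygonal meshes. The same tools give a constant free upper bound and an equilibrated flux that needs no mixed problem.

The results have three limits. First, they concern stability and error control. The best approximation errors in Theorem 3.9 still depend on the mesh, as they do for finite elements on triangles with large angles. Second, the constants from the proofs and the exponent in Proposition 3.8 are large. We have not optimized them, and we report no numerical experiments. Third, in higher dimensions we only cover the primal method on convex elements with triangulated faces. General polyhedra remain open: Hardy's inequality (3.7) is not uniform over them, so a different construction is needed.
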